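\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def \CA{{\mathcal A}}
\def \C{{\mathbb C}}
\DeclareMathOperator{\corank}{corank}

\begin{document}
\begin{center}
{\bf A Short Proof of Varley's Conjecture on the Thom-Boardman Symbols for Polynomial Multiplication Maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small {\bf Abstract} Varley conjectured, and Lin and Wethington proved, that the Thom-Boardman symbol of the map multiplying two monic polynomials can be read off from the Euclidean algorithm on their degrees. We give a short, self-contained proof. The ideal of the map expresses an equation $F=G^{-1}$ between polynomials of degrees $n$ and $r$, and we consider all the equations $F=G^{\lambda}$ with $\lambda<0$ together. For $n\ge r$ a critical extension replaces $(n,r,\lambda)$ by $(n-r,r,\lambda-1)$, while exchanging the two polynomials replaces it by $(r,n,1/\lambda)$. These are the two moves of the Euclidean algorithm.}

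\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of Lin and Wethington \cite{LW} that settled Varley's Conjecture.

Thom proposed to distinguish singularities of maps by a sequence of ranks, and Boardman \cite{B} defined this sequence in general by means of Jacobian extensions of ideals. Varley was led to the symbols of polynomial multiplication maps through secant maps and Gauss maps of theta divisors. In her dissertation \cite{W}, Wethington verified his conjecture in several families of cases and proved upper bounds for the symbols. The general case was established in \cite{LW}, which contains the only earlier proof known to us. Wang, Lin and Ge \cite{WLG} later used the result to realize every non-increasing sequence of nonnegative integers as a symbol.

We begin with the definitions, for which see also \cite{AGV}. Let $\CA=\C\{x_1,\dots,x_m\}$ be the algebra of holomorphic germs at the origin, $\mathbf m$ its maximal ideal, and $J\subseteq \mathbf m$ an ideal. The rows of the \textit{Jacobian matrix} $\delta J$ are the gradients of a set of generators of $J$, which may be infinite. If $\delta J$ has rank $\rho$ at the origin, then $\corank J=m-\rho$, and the \textit{critical extension} of $J$ is the proper ideal
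$$\Delta J=J+(\text{minors of order $\rho+1$ of $\delta J$}).$$
In \cite{LW} it is written $\Delta^{m-\rho}J$. By the Leibniz rule and the chain rule, $\corank J$ and $\Delta J$ depend neither on the generators nor on the local coordinates. The {\bf Thom-Boardman symbol} of $J$ is
$$TB(J)=(\corank J,\ \corank \Delta J,\ \corank \Delta\Delta J,\ \dots),$$
with trailing zeros omitted. In particular $TB(\mathbf m)$ is the empty sequence.

Indexing coefficients from the top down, write
$$f(x)=x^n+a_1x^{n-1}+\cdots+a_n,\qquad g(x)=x^r+b_1x^{r-1}+\cdots+b_r,$$
and $f(x)g(x)=x^{n+r}+c_1x^{n+r-1}+\cdots+c_{n+r}$. The \textit{polynomial multiplication map} is
$$\mu_{n,r}:\C^n\times\C^r\rightarrow\C^{n+r},\qquad (a,b)\mapsto(c_1,\dots,c_{n+r}),$$
and $I(\mu_{n,r})$ denotes the ideal $(c_1,\dots,c_{n+r})$ of $\C\{a,b\}$.

For $n\ge r\ge1$, let the Euclidean algorithm read
$$n=q_1r+r_1,\qquad r=q_2r_1+r_2,\qquad\dots,\qquad r_{k-1}=q_{k+1}r_k.$$
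The tuple $I(n,r)$ lists $q_1$ copies of $r$, then $q_2$ copies of $r_1$, and so on, ending with $q_{k+1}$ copies of $r_k$. (If $r$ divides $n$, it consists of $n/r$ copies of $r$.) We extend the notation to all $n,r\ge0$ by letting $I(n,0)$ be empty and $I(r,n)=I(n,r)$. Performing each division as repeated subtraction gives
\begin{equation}\label{euclid}
I(n,r)=\bigl(r,\ I(n-r,r)\bigr)\qquad\text{for } n\ge r\ge 1.
\end{equation}

\begin{conj}[Varley] The Thom-Boardman symbol of $I(\mu_{n,r})$ is the tuple $I(n,r)$.
\end{conj}

We prove it in full.

\begin{thm}[Lin and Wethington]\label{main} For all $n\ge r\ge 1$ we have $TB(I(\mu_{n,r}))=I(n,r)$.
\end{thm}

The obstacle to a direct induction is that the critical extensions of $I(\mu_{n,r})$ are no longer presented as ideals of multiplication maps. Lin and Wethington construct generators for them from lower Toeplitz matrices, that is, from truncated power series. They differentiate negative powers of the matrix attached to $g$, change coordinates, and find that after $q_1$ steps $fg$ is congruent to $f_2\,g^{q_1+1}$ with $f_2$ of degree $r_1$ \cite[Lemmas 3.2, 3.15, 3.16]{LW}. They then compare the subsequent Jacobian matrices with those arising from $\mu_{r,r_1}$. Our starting point is the same differentiation of negative powers. What we add is to let the exponent be an arbitrary negative number. The resulting family of ideals is preserved by both moves of the Euclidean algorithm, so no comparison is needed. Moreover, after eliminating the coefficients of the polynomial of larger degree, the only minors to be computed have order one.

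Related devices occur elsewhere. Differentiating the coefficients of the logarithm of a generic polynomial is the familiar way to present the cohomology of a Grassmannian as a Jacobian ring; see Gepner \cite{Ge}. Equations $F=G^\lambda$ with positive rational $\lambda$ appear, for other purposes, in the work of Fantechi, G\"ottsche and van Straten \cite{FGS} and of Gorsky \cite{Go}. Our proof uses no result from any of the papers mentioned.

In section 2 we introduce the family of ideals and compute one critical extension. In section 3 we show that the two polynomials may be exchanged, and deduce Theorem \ref{main}.

\section{The First Critical Extension of $K(n,r,\lambda)$}

Let $R$ be a commutative $\C$-algebra, and write $[t^j]U$ for the coefficient of $t^j$ in $U\in R[[t]]$. For $U\in1+tR[[t]]$ and $\lambda\in\mathbb R$, define the formal power series $U^\lambda=\exp(\lambda\log U)$. The usual rules
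$$U^\lambda U^\nu=U^{\lambda+\nu},\qquad (U^\lambda)^\nu=U^{\lambda\nu},\qquad \partial (U^\lambda)=\lambda U^{\lambda-1}\,\partial U$$
hold, where $\partial$ is any $\C$-derivation of $R$ acting on coefficients. For $j\ge1$, the coefficient $[t^j]U^\lambda$ is a universal polynomial without constant term in the coefficients of $U-1$. In particular, taking powers commutes with passing to a quotient of $R$.

For $n,r\ge0$ put
$$F=1+a_1t+\cdots+a_nt^n,\qquad G=1+b_1t+\cdots+b_rt^r,$$
and define the proper ideal
$$K(n,r,\lambda)=\bigl([t^j]G^\lambda:\ j>n\bigr)\subset\C\{b_1,\dots,b_r\}.$$
It expresses the condition that $G^\lambda$ be a polynomial of degree at most $n$.

\begin{prop}\label{step} If $n\ge r\ge1$ and $\lambda\ne0$, then
$$\corank K(n,r,\lambda)=r\qquad\text{and}\qquad \Delta K(n,r,\lambda)=K(n-r,r,\lambda-1).$$
\end{prop}

\begin{proof}
Write $K=K(n,r,\lambda)$ and $K'=K(n-r,r,\lambda-1)$. Since $\partial G/\partial b_i=t^i$, the entries of $\delta K$ are
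$$\frac{\partial}{\partial b_i}\,[t^j]G^\lambda=\lambda\,[t^{j-i}]G^{\lambda-1}\qquad(j>n,\ \ 1\le i\le r).$$
The differences $j-i$ run through exactly the integers greater than $n-r$. As $\lambda\neq0$, these entries generate $K'$, and as $n-r\ge0$, they all vanish at the origin. Hence $\delta K$ has rank $0$ at the origin, $\corank K=r$, and $\Delta K=K+K'$. Finally, $G^\lambda=G\cdot G^{\lambda-1}$ gives
$$[t^j]G^\lambda=[t^j]G^{\lambda-1}+\sum_{i=1}^r b_i\,[t^{j-i}]G^{\lambda-1}\in K'\qquad(j>n),$$
so $K\subseteq K'$.
\end{proof}

\section{Proof of Theorem 1.2}

\subsection{Elimination of variables}

The following lemma is standard; it is also a special case of the additivity of symbols in \cite[Proposition 2.1]{WLG}. We include its proof.

\begin{lem}\label{elim} Let $(u_1,\dots,u_p,y_1,\dots,y_q)$ be local coordinates. For a proper ideal $K$ of $\C\{y\}$, let $K^+$ be the ideal of $\C\{u,y\}$ generated by $u_1,\dots,u_p$ and $K$. Then $TB(K^+)=TB(K)$.
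\end{lem}

\begin{proof}
With these generators,
$$\delta K^+=\begin{pmatrix}I_p&0\\0&\delta K\end{pmatrix}.$$
If $\delta K$ has rank $\rho$ at the origin, this matrix has rank $p+\rho$ there, so $\corank K^+=\corank K$. Each of its nonzero minors of order $p+\rho+1$ is a minor of $\delta K$ of order at least $\rho+1$, and so lies in $\Delta K$ by Laplace expansion. Conversely, each minor of $\delta K$ of order $\rho+1$ arises in this way, by using the whole block $I_p$. Thus $\Delta(K^+)=(\Delta K)^+$, and the lemma follows by iteration.
\end{proof}

\subsection{Proof of Theorem 1.2}

For $n,r\ge0$ and $\lambda\neq 0$, let $J(n,r,\lambda)$ be the ideal of $\C\{a,b\}$ generated by the coefficients of $F-G^\lambda$.

\begin{lem}\label{swap} The following hold.
\begin{enumerate}
\item $J(n,r,-1)=I(\mu_{n,r})$.
\item $TB(J(n,r,\lambda))=TB(J(r,n,1/\lambda))$.
\item $TB(J(n,r,\lambda))=TB(K(n,r,\lambda))$.
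\end{enumerate}
\end{lem}

\begin{proof}
Over any quotient of $\C\{a,b\}$, the equation $F=G^{-1}$ is equivalent to $FG=1$. Hence the coefficients of $F-G^{-1}$ and those of $FG-1=c_1t+\cdots+c_{n+r}t^{n+r}$ generate the same ideal, which is (1).

In the same way $F=G^\lambda$ is equivalent to $G=F^{1/\lambda}$, so $J(n,r,\lambda)$ is generated by the coefficients of $G-F^{1/\lambda}$. This is $J(r,n,1/\lambda)$ with the names $a$ and $b$ exchanged, which gives (2).

For (3), put $u_j=a_j-[t^j]G^\lambda$ for $1\le j\le n$. Since $G^\lambda$ involves only $b$, the functions $(u,b)$ are local coordinates. In these coordinates $J(n,r,\lambda)=K(n,r,\lambda)^+$, and Lemma \ref{elim} applies.
\end{proof}

\begin{thm}\label{general} For all $n,r\ge0$ and all $\lambda<0$ we have $TB(J(n,r,\lambda))=I(n,r)$.
\end{thm}

\begin{proof}
We use induction on $n+r$, for all $\lambda<0$ at once. Since $1/\lambda<0$ and $I(r,n)=I(n,r)$, Lemma \ref{swap}(2) allows us to assume $n\ge r$. If $r=0$, then $J(n,0,\lambda)=(a_1,\dots,a_n)=\mathbf m$, and both sides are empty. If $r\ge1$, then
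\begin{align*}
TB(J(n,r,\lambda))&=TB(K(n,r,\lambda))&&\text{by Lemma \ref{swap}(3)}\\
&=\bigl(r,\ TB(K(n-r,r,\lambda-1))\bigr)&&\text{by Proposition \ref{step}}\\
&=\bigl(r,\ TB(J(n-r,r,\lambda-1))\bigr)&&\text{by Lemma \ref{swap}(3)}\\
&=\bigl(r,\ I(n-r,r)\bigr)&&\text{by induction, as $\lambda-1<0$.}
\end{align*}
By Equation \eqref{euclid}, this is $I(n,r)$.
\end{proof}

By Lemma \ref{swap}(1), Theorem \ref{main} is the case $\lambda=-1$ of Theorem \ref{general}. Varley's Conjecture is therefore proved.

\begin{rem}
For $\mu_{5,3}$ the triples $(n,r,\lambda)$ met in the induction are
\begin{gather*}
(5,3,-1)\xrightarrow{\,3\,}(2,3,-2)\sim(3,2,-\tfrac12)\xrightarrow{\,2\,}(1,2,-\tfrac32)\\
\sim(2,1,-\tfrac23)\xrightarrow{\,1\,}(1,1,-\tfrac53)\xrightarrow{\,1\,}(0,1,-\tfrac83).
\end{gather*}
Here $\sim$ is an exchange of $F$ and $G$, and each arrow is a critical extension labelled by its corank. The symbol is $(3,2,1,1)$. The sign of $\lambda$ serves only to keep the exponent from reaching $0$. Some restriction is necessary: for $n\ge r\geq 1$ the ideal $K(n,r,1)$ is zero and has symbol $(r,r,r,\dots)$.
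\end{rem}

\begin{rem}
All the generators and coordinate changes above are polynomials with real coefficients. The same proof therefore applies to formal power series, and to real analytic or $C^\infty$ germs when $f$ and $g$ are real polynomials.
\end{rem}

\renewcommand{\refname}{\centerline{\normalsize\bf References}}
\end{document}
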